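\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Linear stability of the compressible Couette flow]{A short proof of the linear stability estimates for the Couette flow in a 2D isentropic compressible fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

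\begin{abstract}
Antonelli, Dolce and Marcati described the linearized dynamics near the Couette flow of an isentropic compressible fluid on $\T\times\R$. Without viscosity, the density and the irrotational velocity generically grow like $t^{1/2}$, while the solenoidal velocity is damped. With viscosity $\nu$, the nonzero modes decay exponentially on the time scale $\nu^{-1/3}$.

We give a short, self-contained proof of their theorem that treats both cases at once. One Liouville--Green substitution controls the acoustic variables, and the vorticity is bounded by the running maximum of the density. The proof needs less regularity, removes the restriction $M\nu^{1/3}\le1$ on the Mach number, and also yields their estimates without loss of derivatives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T=\R/\mathbb Z$. An isentropic gas filling $\T\times\R$, with density $\tilde\rho$ and velocity $\uu$, obeys
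\begin{align*}
&\partial_t\tilde\rho+\div(\tilde\rho\uu)=0,\\
&\partial_t(\tilde\rho\uu)+\div(\tilde\rho\uu\otimes\uu)+M^{-2}\nabla p(\tilde\rho)=\nu\Delta\uu+\lambda\nabla\div\uu .
\end{align*}
The parameters are the Mach number $M>0$ and the viscosities $\nu,\lambda\ge0$, and the pressure is normalized by $p'(1)=1$. Linearizing at the Couette flow $\tilde\rho=1$, $\uu=(y,0)$ gives
\begin{equation}\label{eq:lin}
\begin{aligned}
&(\partial_t+y\partial_x)\rho+\div\vv=0,\\
&(\partial_t+y\partial_x)\vv+(v^y,0)+M^{-2}\nabla\rho=\nu\Delta\vv+\lambda\nabla\div\vv .
\end{aligned}
\end{equation}

The incompressible analogue of \eqref{eq:lin} was solved by Kelvin \cite{Kel}, and inviscid damping for the nonlinear incompressible problem was proved by Bedrossian and Masmoudi \cite{BM}. In a compressible fluid the shear also amplifies sound waves. Growth of order $t^{1/2}$ was found by formal asymptotics by Goldreich and Lynden-Bell \cite{GLB}, in a rotating model, and by Chagelishvili et al.\ \cite{CRS,CTBM}. Farrell and Ioannou \cite{FI} studied how viscosity ends this growth.

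The rigorous description of \eqref{eq:lin} is due to Antonelli, Dolce and Marcati \cite{ADM}, who used energy functionals weighted by time-dependent Fourier multipliers. Methods of this kind were then applied to the linear problem in three dimensions by Zeng, Zhang and Zi \cite{ZZZ}, and to the nonlinear problem by Huang, Li and Xu \cite{HLX} and Li, Wang and Zhang \cite{LWZ}; see also \cite{LWXZ}. Li, Zhang and Zhao \cite{LZZ} recently obtained the inviscid upper bounds for slowly varying monotone shear flows. Our aim is to show that the main theorem of \cite{ADM} has a much shorter proof.

\subsection{Statement of the results}
Put $\alpha=\div\vv$, $\omega=\nabla^\perp\cdot\vv$ with $\nabla^\perp=(-\partial_y,\partial_x)$, and
\[
Q[\vv]=\nabla\Delta^{-1}\alpha,\qquad P[\vv]=\nabla^\perp\Delta^{-1}\omega,\qquad \mu=\nu+\lambda,\qquad \delta=\tfrac18\nu^{1/3}.
\]
Taking the divergence and the curl in \eqref{eq:lin}, we get
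\begin{equation}\label{eq:rao}
\begin{aligned}
(\partial_t+y\partial_x)\rho&=-\alpha,\\
(\partial_t+y\partial_x)\alpha&=-2\partial_x\Delta^{-1}(\partial_y\alpha+\partial_x\omega)-M^{-2}\Delta\rho+\mu\Delta\alpha,\\
(\partial_t+y\partial_x)\omega&=\alpha+\nu\Delta\omega .
\end{aligned}
\end{equation}
We write $f_0$ for the average of $f$ in $x$, and $f_{\neq}=f-f_0$. The initial data are measured by
\begin{align*}
B_{in}&=M^{-1}\norm{\rho_0^{in}}_{H^1}+\norm{v_0^{y,in}}_{H^1}+\norm{\omega_0^{in}}_{L^2},\\
C_{in,s}&=M^{-1}\norm{\rho_{\neq}^{in}}_{H^s}+\norm{\alpha_{\neq}^{in}}_{H^{s-1}}+\norm{\rho_{\neq}^{in}+\omega_{\neq}^{in}}_{H^s}.
\end{align*}
Throughout, $C$ is an absolute constant and $K$ is a constant of the form $e^{C(1+M)}$. Both may change from line to line. In particular, $K$ does not depend on $\nu,\lambda$ and stays bounded as $M\to0$.

\begin{theorem}\label{th:main}
Let $\nu,\lambda\ge0$ and $M>0$ satisfy $\mu\le1$ and $\mu M^2\le1$. Each estimate in \textup{(i)} and \textup{(ii)} holds for all $t\ge0$ whenever its right-hand side is finite.

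\textup{(i)} The averages in $x$ satisfy
\begin{align}
\norm{\alpha_0(t)}_{L^2}+M^{-1}\norm{\partial_y\rho_0(t)}_{L^2}&\le K(1+\mu t)^{-1/2}B_{in},\label{bd:01}\\
\norm{v_0^y(t)}_{L^2}+M^{-1}\norm{\rho_0(t)}_{L^2}+\norm{\omega_0(t)}_{L^2}&\le KB_{in}.\label{bd:02}
\end{align}

\textup{(ii)} The remaining modes satisfy
\begin{gather}
\norm{Q[\vv]_{\neq}(t)}_{L^2}+M^{-1}\norm{\rho_{\neq}(t)}_{L^2}\le K\jap t^{1/2}e^{-\delta t}C_{in,0},\label{bd:Q}\\
\norm{P[\vv]^x_{\neq}(t)}_{L^2}\le KM\frac{e^{-\delta t}}{\jap t^{1/2}}C_{in,1}+\frac{e^{-\delta t}}{\jap t}\norm{\rho^{in}+\omega^{in}}_{H^1},\label{bd:Px}\\
\norm{P[\vv]^y(t)}_{L^2}\le KM\frac{e^{-\delta t}}{\jap t^{3/2}}C_{in,2}+\frac{e^{-\delta t}}{\jap t^2}\norm{\rho^{in}+\omega^{in}}_{H^2}.\label{bd:Py}
\end{gather}

\textup{(iii)} Let $\nu=\lambda=0$ and $s\ge0$. For each $(\rho^{in},\alpha^{in},\omega^{in})$ in an open dense subset of $H^s(\T\times\R)^3$ there is $c_{in}>0$ such that
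\begin{equation}\label{bd:low}
\norm{Q[\vv]_{\neq}(t)}_{L^2}+M^{-1}\norm{\rho_{\neq}(t)}_{L^2}\ge c_{in}\jap t^{1/2}\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{ADM}. That theorem also assumes $\mu\le1/2$, $M\nu^{1/3}\le1$ and data in $H^7\times H^6\times H^6$. It has $\nu t$ in place of $\mu t$, and the rates $\nu^{1/3}/32$, $\nu^{1/3}/64$, $\nu^{1/3}/12$ in place of $\delta$.

\begin{remark}[Conventions]
The condition $v_0^{y,in}\in L^2$ is forced by \eqref{bd:02} at $t=0$; it enters the constants of \cite{ADM} through Theorem 2.1 there. The Fourier computations in \cite{ADM} are written for period $2\pi$. We use only $|k|\ge1$ for the nonzero wave numbers, apart from one use of $2/|k|\le1$. So our proof applies to period $2\pi$ as well, with the last terms of \eqref{bd:Px} and \eqref{bd:Py} doubled. The proof in \cite{ADM} also gives these terms up to a constant factor.
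\end{remark}

The second theorem of \cite{ADM}, which is proved there with another functional, follows from the same estimate.

\begin{corollary}\label{cor:noloss}
Let $\nu>0$, $\mu\le1$ and $\mu M^2\le1$, and set $I=\norm{\alpha_{\neq}}_{L^2}+M^{-1}\norm{\nabla\rho_{\neq}}_{L^2}+\norm{\omega_{\neq}}_{L^2}$. Then
\[
I(t)\le K\nu^{-1/2}e^{-\delta t/2}I(0),\qquad
\norm{\vv_{\neq}(t)}_{L^2}+M^{-1}\norm{\rho_{\neq}(t)}_{L^2}\le K\nu^{-1/6}e^{-\delta t/2}I(0).
\]
\end{corollary}

\subsection{Upper bounds}
The proof in \cite{ADM} has separate inviscid and viscous parts. The first rests on the conservation of $\rho+\omega$ along the shear. Viscosity destroys this law, so the second works with a $3\times3$ system containing the good unknown $\rho+\omega-\nu M^2\alpha$. Its functional has an auxiliary multiplier and two cross terms, and its derivative contains eleven groups of error terms.

\subsubsection*{Strategy of proof}
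We replace both parts by two lemmas, valid for all $\nu\ge0$.

At each frequency the density $R$ is a damped oscillator forced by the vorticity. Let $\kappa(t)$ be the length of the wave vector and $\phi=\kappa^{1/2}e^{-2\delta t}$. We use $\phi\,(R/\phi)'$ instead of $R'$ as the momentum of the oscillator. The energy is then a sum of two squares, and only two products have to be estimated (Lemma \ref{lem:ac}).

The vorticity needs no energy estimate. The quantity $\rho+\omega$ relaxes towards $\rho$, so it is a weighted average of its initial value and of past values of $\rho$. This bounds the vorticity by the running maximum of the density, however large the relaxation rate $\nu\kappa^2$ is (Lemma \ref{lem:vort}). The vorticity forces the oscillator through an integrable coefficient, and Gr\"onwall's lemma ends the proof.

\subsubsection*{Relation to earlier work}
The substitution is the classical one of Liouville and Green \cite[Chapter 6]{Olv}, with the decay rate included in the amplitude. The weight $\kappa^{1/2}$ is that of \cite{ADM}. Expanding our squares produces cross terms of the type used there, one of which goes back to Matsumura and Nishida \cite{MN}. Duhamel's formula for $\rho+\omega$ also appears in \cite[Corollary 4.4]{ADM}, where it is used after the energy estimate and costs derivatives. Our point is that its kernel has mass at most one, so that it can close the estimate.

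The viscous correction in the good unknown was already avoided in \cite{ZZZ}, by energy estimates for differentiated unknowns. In \cite{LWZ} the acoustic pair is treated as a $2\times2$ system, with a separate energy for the good unknown. Our weight $h$ below is an untruncated version of the weight used for that system, which comes from \cite{BGM}. For the averages in $x$ we use the linearization of the effective velocity of Kanel' \cite{Kan} and Bresch and Desjardins \cite{BD}.

\subsection{Lower bound}
As noted in \cite{ADM}, growth follows from the energy estimate when $\rho^{in}+\omega^{in}=0$. General data are treated there by perturbing a curve in $\mathbb C^2$ at each frequency so that it avoids the origin.

\subsubsection*{Strategy of proof}
We truncate the datum in $k$ and add one small growing solution at an unused wave number. By orthogonality, nothing can cancel it. This gives density, and openness follows from \eqref{bd:Q}.

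\subsubsection*{Outline of the paper}
Parts (i), (ii) and (iii) of Theorem \ref{th:main} are proved in Sections \ref{sec:zero}, \ref{sec:nonzero} and \ref{sec:low}, respectively. No result of the papers cited above is used.

\subsubsection*{Notations}
We write $a\lesssim b$ for $a\le Kb$, $a_+=\max\{a,0\}$, $\jap t^2=1+t^2$ and $\jap{k,\eta}^2=1+k^2+\eta^2$. From now on a prime is a time derivative. The Fourier transform is unitary, with $(k,\eta)\in2\pi\mathbb Z\times\R$, and $\norm f_{H^s}=\norm{\jap{k,\eta}^s\hat f}_{L^2}$. Following the shear, we set
\[
(R,A,\Omega)(t,k,\eta)=(\hat\rho,\hat\alpha,\hat\omega)(t,k,\eta-kt),\qquad \Xi=R+\Omega,\qquad \kappa=\sqrt{k^2+(\eta-kt)^2}.
\]
The shift in $\eta$ preserves $L^2$ norms and turns the equations into a linear ODE at each $(k,\eta)$. We usually omit $(k,\eta)$ from the notation. Adding the first and third equations of \eqref{eq:rao} gives $\Xi'=-\nu\kappa^2(\Xi-R)$. Hence, with $G(t,s)=\exp(-\nu\int_s^t\kappa^2)$,
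\begin{equation}\label{eq:duh}
\Omega(t)=G(t,0)\,\Xi^{in}-R(t)+\int_0^t\partial_sG(t,s)\,R(s)\,ds .
\end{equation}
Note that $0<G\le1$ and $\partial_sG\ge0$ for $s\le t$.

\section{The $k=0$ modes}\label{sec:zero}

\begin{proof}[Proof of Theorem \ref{th:main}\,\textup{(i)}]
Fix $\eta$ and put $r=\hat\rho_0/M$, $b=i\hat v_0^y$ and $w=b-\mu M\eta r$. By \eqref{eq:lin},
\[
r'=-\frac\eta Mb=-\frac\eta Mw-\mu\eta^2r,\qquad b'=\frac\eta Mr-\mu\eta^2b,\qquad w'=\frac\eta Mr .
\]
Therefore $E=|r|^2+|b|^2$ and $F=|r|^2+|w|^2$ satisfy
\[
E'=-2\mu\eta^2|b|^2\le0,\qquad (E+F)'=-2\mu\eta^2E .
\]
Since $\mu M\le1$, it follows that $2\mu t\eta^2E(t)\le E(0)+F(0)\le3\jap\eta^2E(0)$. Thus
\[
E(t)\le E(0),\qquad (1+\mu t)\,\eta^2E(t)\le3\jap\eta^2E(0).
\]
Moreover, \eqref{eq:duh} gives $|\Omega(t)|\le|\Xi^{in}|+2\max_{[0,t]}|R|\le|\Omega^{in}|+3ME(0)^{1/2}$. As $\hat\alpha_0=\eta b$, Plancherel's theorem yields \eqref{bd:01} and \eqref{bd:02}.
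\end{proof}

\section{The $k\neq0$ modes}\label{sec:nonzero}

\subsection{Analysis at fixed frequency}
Fix $k\ne0$ and $\eta$, and define
\[
\tau=t-\frac\eta k,\qquad q=\frac{k^2}{\kappa^2}=\frac1{1+\tau^2},\qquad \ell=\frac{\kappa'}{\kappa}=\frac{\tau}{1+\tau^2},\qquad \kappa_*(t)=\min_{[0,t]}\kappa .
\]
The system \eqref{eq:rao} becomes
\begin{equation}\label{eq:ode}
R'=-A,\qquad A'=(2\ell-\mu\kappa^2)A+\frac{\kappa^2}{M^2}R-2q\Omega,\qquad \Omega'=A-\nu\kappa^2\Omega .
\end{equation}
Its coefficients satisfy
\begin{equation}\label{eq:coef}
\ell^2\le q,\qquad|\ell'|\le q,\qquad\int_\R q\,dt=\pi,\qquad \frac{|k|\jap t}{\jap{k,\eta}}\le\kappa(t)\le(1+t)\kappa_*(t).
\end{equation}
The upper bound on $\kappa$ holds because $|\kappa'|\le|k|\le\kappa_*$. For the lower bound, let $\sigma=\eta/k$. Then $(1+\tau^2)(2+\sigma^2)-\jap t^2=\tau^2+(1-\tau\sigma)^2\ge0$ and $2+\sigma^2\le\jap{k,\eta}^2$.

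We measure the acoustic part of the solution by
\[
U=\Big(\frac{|R|^2}{M^2}+\frac{|A|^2}{\kappa^2}\Big)^{1/2},\qquad\text{so that}\qquad
\norm{U}_{L^2}^2=\norm{Q[\vv]_{\neq}}_{L^2}^2+M^{-2}\norm{\rho_{\neq}}_{L^2}^2 .
\]
Here and below, norms in frequency are taken over $k\ne0$.

\begin{proposition}\label{prop:key}
If $\mu\le1$ and $\mu M^2\le1$, then for all $t\ge0$
\begin{align}
U(t)&\le K\jap t^{1/2}e^{-\delta t}\Big(U(0)+\frac{|\Xi^{in}|}{\kappa_*(t)}\Big),\label{bd:U}\\
|\Omega(t)|&\le KM\jap t^{1/2}e^{-\delta t}\big(U(0)+|\Xi^{in}|\big)+2e^{-\delta t}|\Xi^{in}| .\label{bd:Om}
\end{align}
\end{proposition}

We first show how the upper bounds follow from this proposition.

\begin{proof}[Proof of Theorem \ref{th:main}\,\textup{(ii)}]
We have $\norm{\jap{k,\eta}^s(U(0)+|\Xi^{in}|)}_{L^2}\lesssim C_{in,s}$ and $\kappa_*\ge1$, so \eqref{bd:U} gives \eqref{bd:Q}. By \eqref{eq:coef}, the shifted Fourier transforms of $P[\vv]^x$ and $P[\vv]^y$ are bounded, respectively, by
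\[
\frac{|\Omega|}{\kappa}\le\frac{\jap{k,\eta}}{\jap t}\,\frac{|\Omega|}{|k|}\qquad\text{and}\qquad
\frac{|k||\Omega|}{\kappa^2}\le\frac{\jap{k,\eta}^2}{\jap t^2}\,\frac{|\Omega|}{|k|} .
\]
Insert \eqref{bd:Om}, use $2/|k|\le1$ and take $L^2$ norms. Since $P[\vv]^y_0=0$, this proves \eqref{bd:Px} and \eqref{bd:Py}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noloss}]
Let $J=\kappa U+|\Omega|$, whose $L^2$ norm is comparable to $I$. We have $|\Xi^{in}|\lesssim J(0)$ and $U(0)\le J(0)/\kappa_*(t)$. So the proposition gives $\kappa_*U+|\Omega|\lesssim\jap t^{1/2}e^{-\delta t}J(0)$, and by \eqref{eq:coef}
\[
J\lesssim\jap t^{3/2}e^{-\delta t}J(0),\qquad U+|\Omega|/\kappa\lesssim\jap t^{1/2}e^{-\delta t}J(0).
\]
Take $L^2$ norms and use $\jap t^ae^{-\delta t/2}\le C\nu^{-a/3}$ for $a=\frac32$ and $a=\frac12$.
\end{proof}

\subsection{Symmetrization}
Set $\eps=2\delta=\nu^{1/3}/4\le1/4$, and define
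\[
g=\frac\ell2-\eps,\qquad r=\frac RM,\qquad u=\frac{A+gR}{\kappa},\qquad H=\big(|r|^2+|u|^2\big)^{1/2}.
\]
Since $|g|\le1\le\kappa$, we have
\begin{equation}\label{eq:equiv}
(1+M)^{-1}U\le H\le(1+M)U .
\end{equation}
We also need $\chi=(2\eps-\nu\kappa^2/2)_+$. This function is at most $\nu^{1/3}/2$ and vanishes when $\nu^{1/3}|\tau|\ge1$. Hence $\int_\R\chi\,dt\le1$.

\begin{lemma}\label{lem:ac}
If $\mu\le1$ and $\mu M^2\le1$, then for almost every $t$
\[
H'\le\Big(\frac\ell2-\delta+q+\frac{Mq}\kappa+\chi\Big)H+\frac{2q}\kappa|\Omega| .
\]
\end{lemma}

\begin{proof}
From \eqref{eq:ode} and $A=\kappa u-gR$ we obtain
\[
(\kappa u)'=(2\ell-g-\mu\kappa^2)(\kappa u-gR)+\Big(\frac{\kappa^2}{M^2}+g'\Big)R-2q\Omega .
\]
As $\ell-g=g+2\eps$, the pair $(r,u)$ solves
\begin{align*}
r'&=gr-\frac\kappa Mu,\\
u'&=gu+\frac\kappa Mr+(2\eps-\mu\kappa^2)u+\Big(\mu M\kappa g+\frac{MV}\kappa\Big)r-\frac{2q}\kappa\Omega,
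\end{align*}
where $V=g'-2\ell g+g^2=\frac12\ell'-\frac34\ell^2+\eps\ell+\eps^2$. The terms with $\kappa/M$ cancel in the energy identity
\begin{equation}\label{eq:energy}
\tfrac12(H^2)'=gH^2+(2\eps-\mu\kappa^2)|u|^2+\Big(\mu M\kappa g+\frac{MV}\kappa\Big)\Re(r\bar u)-\frac{2q}\kappa\Re(\Omega\bar u).
\end{equation}
By \eqref{eq:coef} and $\eps|\ell|\le\ell^2/4+\eps^2$, we have $g^2\le q/2+2\eps^2$ and $|V|\le2(q+\eps^2)$. Young's inequality and $\mu M^2\le1$ now give
\begin{align*}
\mu M\kappa|g||r||u|&\le\frac{\mu\kappa^2}2|u|^2+\frac{g^2}2|r|^2\le\frac{\mu\kappa^2}2|u|^2+\Big(\frac q4+\frac\eps4\Big)H^2,\\
\frac{M|V|}\kappa|r||u|&\le\Big(\frac{Mq}\kappa+\frac{M\eps^2}\kappa\Big)H^2\le\Big(\frac{Mq}\kappa+\frac\eps4+\frac{M^2\eps^3}{\kappa^2}\Big)H^2 .
\end{align*}
Here $M^2\eps^3/\kappa^2=M^2\nu/(64\kappa^2)\le q/64$. Insert these bounds in \eqref{eq:energy}. The remaining coefficient of $|u|^2$ is $2\eps-\mu\kappa^2/2\le\chi$, and $g+\eps/2=\ell/2-\delta$. This proves the claim where $H>0$. Since $H$ is locally Lipschitz, $H'=0$ almost everywhere on $\{H=0\}$, and the claim holds there too.
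\end{proof}

\subsection{A maximum principle for the vorticity}

\begin{lemma}\label{lem:vort}
For all $t\ge0$,
\[
e^{\delta t}|\Omega(t)|\le2|\Xi^{in}|+5\max_{0\le s\le t}e^{\delta s}|R(s)| .
\]
\end{lemma}

\begin{proof}
Since $\kappa^2\ge\tau^2$, we have $\int_s^t\kappa^2\ge(t-s)^3/12$. Let $z=\nu^{1/3}(t-s)\ge0$. Then $z^3\ge3z-2$, so
\[
G(t,s)\le G(t,s)^{1/2}\le e^{-z^3/24}\le2e^{-\delta(t-s)} .
\]
Writing $\partial_sG=2G^{1/2}\partial_s(G^{1/2})$, we deduce
\[
\int_0^te^{\delta(t-s)}\partial_sG(t,s)\,ds\le4\int_0^t\partial_s\big(G(t,s)^{1/2}\big)\,ds\le4 .
\]
The lemma follows on multiplying \eqref{eq:duh} by $e^{\delta t}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $h=(\kappa/\kappa_*)^{1/2}$. As $\kappa$ decreases for $\tau<0$ and increases for $\tau>0$, we have $h'/h=\ell_+/2$. So $h$ is nondecreasing, and $1=h(0)\le h(t)\le(1+t)^{1/2}$ by \eqref{eq:coef}. Put
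\[
Y=e^{\delta t}H/h,\qquad N(t)=\max_{[0,t]}Y .
\]
Since $|R|\le MH$, Lemma \ref{lem:vort} gives
\begin{equation}\label{eq:OmN}
e^{\delta t}|\Omega|\le2|\Xi^{in}|+5MhN .
\end{equation}
Lemma \ref{lem:ac} then gives
\[
Y'\le\beta N+\frac{4q}\kappa|\Xi^{in}|,\qquad\text{where }\ \beta=q+\chi+\frac{11Mq}\kappa .
\]
The right-hand side is nonnegative, so $N(t)\le H(0)+4\pi|\Xi^{in}|/\kappa_*(t)+\int_0^t\beta N$. Because $1/\kappa_*$ is nondecreasing, Gr\"onwall's lemma yields
\begin{equation}\label{eq:N}
N(t)\le\Big(H(0)+\frac{4\pi|\Xi^{in}|}{\kappa_*(t)}\Big)\exp\int_0^t\beta .
\end{equation}
Finally, $\int_0^t\beta\le1+\pi(1+11M)$. Now \eqref{eq:equiv} gives \eqref{bd:U}, and \eqref{eq:OmN} gives \eqref{bd:Om}.
\end{proof}

\section{The lower bound in the inviscid case}\label{sec:low}

\begin{proof}[Proof of Theorem \ref{th:main}\,\textup{(iii)}]
Here $\mu=\eps=0$ and $M>0$ is arbitrary. For a datum $f=(\rho^{in},\alpha^{in},\omega^{in})$ in $X=H^s(\T\times\R)^3$, let $U_f$ be the corresponding function $U$, and set
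\[
c(f)=\inf_{t\ge0}\,\jap t^{-1/2}\norm{U_f(t)}_{L^2}.
\]
Then \eqref{bd:low} holds with $c_{in}=c(f)$, so we must show that $\{c>0\}$ is open and dense in $X$.

By \eqref{bd:Q}, the seminorms $f\mapsto\jap t^{-1/2}\norm{U_f(t)}_{L^2}$ are bounded on $X$ uniformly in $t$. Their infimum $c$ is therefore Lipschitz, and $\{c>0\}$ is open.

For density, suppose first that $\rho^{in}+\omega^{in}=0$. Then $\Omega=-Mr$ by \eqref{eq:duh}. Since $|V|\le2q$, the identity \eqref{eq:energy} gives
\[
(H^2)'=\ell H^2+\frac{2M}\kappa(V+2q)\Re(r\bar u)\ge(\ell-4Mq)H^2 .
\]
Integrating and using \eqref{eq:coef}, we find
\[
H(t)^2\ge e^{-4\pi M}\frac{\kappa(t)}{\kappa(0)}H(0)^2\ge e^{-4\pi M}\frac{\jap t}{\jap{k,\eta}^2}H(0)^2 .
\]
By \eqref{eq:equiv}, it follows that $c(f_n)>0$ for the data
\[
f_n=e^{-y^2}\cos(2\pi nx)\,(1,0,-1),\qquad n\ge1 .
\]

Now let $f$ have finitely many Fourier modes in $x$; such data are dense in $X$. Choose $n$ so large that $f$ has no mode with $|k|=2\pi n$. Different values of $k$ evolve independently, so for every $\theta>0$ and $t\ge0$
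\[
\norm{U_{f+\theta f_n}(t)}_{L^2}^2=\norm{U_f(t)}_{L^2}^2+\theta^2\norm{U_{f_n}(t)}_{L^2}^2 .
\]
Hence $c(f+\theta f_n)\ge\theta c(f_n)>0$. As $f+\theta f_n\to f$ in $X$ when $\theta\to0$, the set $\{c>0\}$ is dense.
\end{proof}

\end{document}
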